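\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=17cm,textheight=24cm,centering]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak i}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\JJ}{\mathbb J}
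\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\U}{U}

\title{Categorification of the genus two Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arthamonov, Makedonskyi and Sarafannikov realized the genus two Macdonald operators as the classes of three endofunctors of the bounded derived category of finite-dimensional graded modules over a current Lie superalgebra. We diagonalize these functors. Every joint eigenvector in the Grothendieck group is the class of a bounded complex on which each functor acts as a direct sum of two shifts, and all $\Ext$ groups between such complexes with different eigenvalues vanish. In particular, every genus two Macdonald polynomial, multiplied by its least common denominator, is the character of such a complex. We determine this denominator.
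\end{abstract}

\maketitle

\section{Introduction}

The genus two DAHA of Arthamonov and Shakirov~\cite{AS} is an algebra of $q$-difference operators in three variables $X_1,X_2,X_3$. It is related to the closed surface of genus two as Cherednik's spherical DAHA of type $A_1$~\cite{Ch} is related to the torus. Three of its generators, the genus two Macdonald operators $O_1,O_2,O_3$, commute. They are obtained by permuting the indices in
\begin{equation}\label{eq:O}
O_3f=\sum_{a,b=\pm1}C^{a,b}(X)\,f(q^{a/2}X_1,q^{b/2}X_2,X_3),\qquad
C^{a,b}=\frac{(1-tX_1^aX_2^bX_3)(1-tX_1^aX_2^bX_3^{-1})}{t\,(1-X_1^{2a})(1-X_2^{2b})}.
\end{equation}
Here $t^2$ is the parameter called $t$ in~\cite{AS}. For $\lambda\in\ZZ_{\geq0}^3$ let $V_\lambda$ be the irreducible module over $G=SL_2^3$ with highest weight $\lambda$, and let $\chi_\lambda$ be its character. Put
\[|\lambda|=\lambda_1+\lambda_2+\lambda_3,\qquad j_k(\lambda)=|\lambda|-\lambda_k,\]
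and write $\mu\leq\lambda$ if $j_k(\lambda)-j_k(\mu)\in2\ZZ_{\geq0}$ for $k=1,2,3$. The monic genus two Macdonald polynomial $P_\lambda=\chi_\lambda+\sum_{\mu<\lambda}u_{\lambda\mu}(q,t)\chi_\mu$ is determined by
\begin{equation}\label{eq:eigen}
tO_kP_\lambda=\bigl(q^{-j_k(\lambda)/2}+t^2q^{j_k(\lambda)/2}\bigr)P_\lambda,\qquad k=1,2,3.
\end{equation}
It is proportional to the polynomial $\Psi_{j_1,j_2,j_3}$ of~\cite{AS}. A non-recursive formula for its coefficients was found in~\cite{ACD}, and a presentation of the algebra by relations on subsurfaces in~\cite{Sa}.

The operators $O_k$ were categorified in~\cite{AMS}. Let $\fg$ be the degeneration of $D(2|1,\alpha)$ in which odd elements have zero bracket, and let $\cD$ be the bounded derived category of finite-dimensional graded modules over $\fp=\fg\otimes\Bbbk[z]$. The shift $M\sh{l,r}$ raises the $z$-degree by $l$ and the odd degree by $r$, and it multiplies the character by $q^l(-t)^r$. Characters identify $K_0(\cD)$ with the free $\ZZ[q^{\pm1/2},t^{\pm1}]$-module on the $\chi_\lambda$. The main theorem of~\cite{AMS}, Theorem~B there, provides endofunctors $\cF_1,\cF_2,\cF_3$ of $\cD$ with
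\[[\cF_k]=tO_k.\]
(Our $\cF_k$ is their $\cF_{ij}$, where $\{i,j,k\}=\{1,2,3\}$.) That paper also shows that the functors commute, and that the $P_\lambda$ are orthogonal for the Euler form of $\cD$. It does not attach objects to the polynomials.

The aim of this paper is to lift the whole spectral problem \eqref{eq:eigen} to $\cD$. We abbreviate
\[M\sh l:=M\sh{l,0},\qquad M^\sharp:=M\sh{0,2}[2],\]
so that $\ch M^\sharp=t^2\ch M$.

\begin{definition}
A complex $M\in\cD$ is an \emph{eigenobject of weight $\lambda$} if
\begin{equation}\label{eq:eigenobject}
\cF_kM\simeq M\sh{-j_k(\lambda)/2}\oplus M^\sharp\sh{j_k(\lambda)/2},\qquad k=1,2,3.
\end{equation}
The full subcategory of these objects is denoted by $\cD_\lambda$.
\end{definition}

The coefficients of $P_\lambda$ have denominators, so only suitable multiples of $P_\lambda$ can be characters. Let $\epsilon_m=1$ if $2m<|\lambda|$ and $\epsilon_m=0$ otherwise, and put
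\begin{equation}\label{eq:D}
D_\lambda=\prod_{m\geq0}(1-t^2q^m)^{d_m},\qquad
d_m=\max\bigl(0,\ \#\{k\mid j_k(\lambda)>m\}-\#\{k\mid\lambda_k>m\}-\epsilon_m\bigr).
\end{equation}
For instance, $D_{(1,1,0)}P_{(1,1,0)}=(1-t^2q)\chi_{(1,1,0)}-t(1-q)\chi_{(0,0,1)}$ and $D_{(1,1,1)}=(1-t^2q)^2$. The following is our main result.

\begin{maintheorem}\label{thm:A}
Let $\lambda\in\ZZ_{\geq0}^3$.
\begin{enumerate}
\item There is an eigenobject $\JJ_\lambda\in\cD_\lambda$ with $\ch\JJ_\lambda=D_\lambda P_\lambda$.
\item The solutions of \eqref{eq:eigen} in $K_0(\cD)$ are exactly the elements of $\ZZ[q^{\pm1/2},t^{\pm1}]\,D_\lambda P_\lambda$.
\end{enumerate}
Consequently, every joint eigenvector of $O_1,O_2,O_3$ in $K_0(\cD)$ is the class of an eigenobject.
\end{maintheorem}

Thus the factor $D_\lambda$ is optimal. Complexes are also unavoidable: for $|\lambda|\geq2$ no non-zero module is an eigenobject, see Corollary~\ref{cor:nomodule}.

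Next we describe all eigenobjects. We write $\Hom^\bullet(M,N)=\bigoplus_{l,r,i}\Hom(M,N\sh{l,r}[i])$. A weight $\mu$ is a \emph{type} of $M$ if $V_\mu$ occurs in the $G$-module $H^\bullet(M)$. Each $V_\mu$ is regarded as a simple $\fp$-module in degree $(0,0)$.

\begin{maintheorem}\label{thm:B}
A complex $M\in\cD$ lies in $\cD_\lambda$ if and only if all its types are $\leq\lambda$ and $\Hom^\bullet(M,V_\mu)=0$ for all $\mu<\lambda$. In particular, $\cD_\lambda$ is a thick subcategory. The isomorphisms \eqref{eq:eigenobject} can be chosen to be isomorphisms of functors on $\cD_\lambda$.
\end{maintheorem}

The orthogonality of~\cite{AMS} is the vanishing of an alternating sum of dimensions of $\Ext$ groups. For eigenobjects every term of the sum vanishes.

\begin{maintheorem}\label{thm:C}
If $M\in\cD_\lambda$, $N\in\cD_\mu$ and $\lambda\neq\mu$, then $\Hom^\bullet(M,N)=0$.
\end{maintheorem}

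The closest earlier results concern genus one. Kato, Khoroshkin and Makedonskyi~\cite{KKM} constructed right-bounded complexes whose characters are the ordinary Macdonald polynomials. They conjectured that these complexes are $\Ext$-orthogonal, and they suggested that the complexes are eigenobjects of the spherical functors in a sense left to be made precise. They verified their conjectures for $\fsl_2$, using invertible Cherednik functors. The theorems above are the genus two counterparts of these predictions, and they hold in the bounded category. We do not lift the action of the mapping class group, and we do not compute the $\Ext$ algebras inside $\cD_\lambda$.

The proofs start by moving the point $z=0$, at which $\cF_k$ modifies a module, to a variable point $z=-c$. This is the fusion construction of Beilinson and Drinfeld~\cite{BD}, which Cautis and Williams~\cite{CW1,CW2} used to produce renormalized $r$-matrices. For $c\neq0$ the deformed functor is $M\mapsto M\oplus M^\sharp$. Comparing it with a standard lattice in $(M\oplus M^\sharp)[c^{\pm1}]$, we obtain endofunctors $\Theta_{k,n}$ with classes $(q^{-n/2}+t^2q^{n/2}-tO_k)/(1-q)$. They play the role of the eigencones of Elias and Hogancamp~\cite{EH}. They show that a certain unbounded eigenobject $\PP_\lambda$, with character $P_\lambda$, has cohomology of finite type over a commutative algebra of its endomorphisms. We find relations in this algebra, and we define $\JJ_\lambda$ as the Koszul complex of $\PP_\lambda$ for a system of parameters.

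Section~\ref{sec:cat} fixes the algebras, the categories and the deformed functors. Section~\ref{sec:theta} constructs $\Theta_{k,n}$. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:eigen}. Section~\ref{sec:endo} treats the endomorphisms of $\PP_\lambda$, and Section~\ref{sec:proofA} proves Theorem~\ref{thm:A}.

\section{Lie superalgebras and categories of representations}\label{sec:cat}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. Derived categories are taken with their dg enhancements, so that the cone of a natural transformation is a functor. All our functors and natural transformations come from the level of complexes and commute with the shifts.

\subsection{The algebras}
We have $\fg_{\overline0}=\operatorname{Lie}G$, with the standard basis $e_i,h_i,f_i$ and Cartan subalgebra $\fh$. The odd part $\fg_{\overline1}=\Bbbk^2\otimes\Bbbk^2\otimes\Bbbk^2$ is an abelian ideal of odd degree $1$. Let $\nu_{\pm\pm\pm}$ be the coordinates on $\fg_{\overline1}$ dual to the standard basis of weights $(\pm1,\pm1,\pm1)$. Put
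\[\omega_1=\tfrac12(h_2+h_3),\qquad\omega_2=\tfrac12(h_1-h_3),\qquad\omega_3=\tfrac12(h_1+h_2),\]
where the signs are chosen so that $\omega_1+\omega_2=\omega_3$. The eigenspaces of $\operatorname{ad}\omega_k$ give a decomposition $\fg=\fg_k^{-1}\oplus\fg_k^0\oplus\fg_k^1$. Set
\[\fq_k=\fg_k^0\oplus\fg_k^1,\qquad\fj=\fq_1\cap\fq_3.\]
The reductive parts of $\fg$, $\fq_k$ and $\fj$ are $\fg_{\overline0}$, $\fh+\fsl_2^{(k)}$ and $\fh$.

Let $R=\Bbbk[c]$, where $c$ has $z$-degree $1$. For each of these algebras $\fa$ define a Lie superalgebra over $R$ by
\[\wt\fa=\{\xi\in\fg\otimes R[z]\mid\xi|_{z=-c}\in\fa\otimes R\}.\]
It contains the constants $\fa$, and $\wt\fg=\fp\otimes R$. Let $\tau_k$ be the automorphism of $\fg\otimes R[z,(z+c)^{-1}]$ that multiplies $\fg_k^m$ by $(z+c)^m$. Then
\begin{equation}\label{eq:tau}
\wt\fq_k=\wt\fg\cap\tau_k^{-1}\wt\fg,\qquad\tau_1\tau_2=\tau_3,\qquad\tau_1(\wt\fj)\subset\wt\fq_2.
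\end{equation}

\subsection{Modules and complexes}
A module is graded by the weight in $\ZZ^3$, the $z$-degree in $\frac12\ZZ$ and the odd degree in $\ZZ$, as in~\cite{AMS}. It may be infinite-dimensional, but it must be locally finite over the reductive part. Modules over $\wt\fa$ are $R$-linear. We call a complex \emph{tame} if it is right-bounded and its cohomology has only finitely many weights.

Let $\cD^+$ be the full subcategory of the derived category of $\fp$-modules formed by the tame complexes whose cohomology is bounded below in the $z$-degree and in the odd degree. We represent its objects by complexes which obey the same lower bounds. The sum of the two degrees is the \emph{total degree}. The part $M_{>d}$ of total degree $>d$ is a subcomplex of $\fp$-modules. The successive quotients $M_d$ of this filtration are complexes of semisimple modules, hence direct sums of shifts of the $V_\mu$.

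The category $\cD$ is the full subcategory of $\cD^+$ of complexes with finite-dimensional cohomology. Indeed, truncation by the total degree replaces such complexes, and roofs between them, by complexes of modules that are unions of finite-dimensional submodules.

For $M\in\cD^+$ and $N\in\cD$ put
\[\ell(M,N)=\inf\{l\mid\Hom(M,N\sh{l,r}[i])\neq0\text{ for some }r,i\}.\]
This is $+\infty$ exactly when $\Hom^\bullet(M,N)=0$. It is never $-\infty$, because $M$ has a projective resolution bounded below in the $z$-degree.

\begin{lemma}\label{lem:Nakayama}
If $M\in\cD^+$ is non-zero, then $\Hom^\bullet(M,V_\mu)\neq0$ for some type $\mu$ of $M$.
\end{lemma}
\begin{proof}
Let $d$ be the least total degree occurring in $H^\bullet(M)$. Project $M\simeq M_{\geq d}$ to $M_d$, and then to a simple summand.
\end{proof}

\subsection{Induction}
Let $\fa\subset\fb$ be one of the pairs $\fq_k\subset\fg$ and $\fj\subset\fq_3$. We need induction for tame complexes, and we use the derived Bernstein functor~\cite[Chapters II--III]{KV}. It is given by the relative Chevalley--Eilenberg complex
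\[\Ind A=C_\bullet\bigl(\fb^\red,\fa^\red;\ \Bbbk[B]\otimes(\U(\wt\fb)\otimes_{\U(\wt\fa)}A)\bigr),\]
where $B\subset G$ is the connected subgroup with Lie algebra $\fb^\red$. The odd part, the gradings and the ring $R$ are carried along by this construction. We use the following standard properties, which also hold at $c=0$ and for the constant pair $\fa\subset\fb$.

\begin{enumerate}
\item[(I1)] On tame complexes, $\Ind$ is left adjoint to restriction. (In general it is left adjoint to the pseudoforgetful functor of~\cite{KV}. This functor replaces the sum of the isotypic components by their product, so on tame complexes it agrees with restriction.)
\item[(I2)] $\Ind$ is a complex of finite length of exact functors. It commutes with direct sums, with the action of $c$, and with tensoring by finite-dimensional modules of the larger algebra. It does not decrease the $z$-degree or the odd degree.
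\item[(I3)] $\Ind$ commutes with restriction to the constants, since $\wt\fb=\wt\fa+\fb\otimes R$. If $E$ is a simple $\fa$-module, then as a $\fb^\red$-module $\Ind E$ is built from the composition factors of $E\otimes\Lambda(\fb_{\overline1}/\fa_{\overline1})$ by the Bott--Borel--Weil rule. For each copy of $\fsl_2$ being induced, a weight $a\geq0$ gives the highest weight $a$ in degree $0$, the weight $-1$ gives zero, and a weight $a\leq-2$ gives the highest weight $-a-2$ in degree $-1$.
\end{enumerate}
On a module with finitely many weights the radical of $\fa$ acts nilpotently. So (I3) bounds the weights of $\Ind A$ in terms of those of $A$, and $\Ind$ preserves tameness.

\subsection{The functors \texorpdfstring{$\cF_k$}{F} and their deformation}
For a $\wt\fg$-module $M$ let $M^{\tau_k}$ be the same space with $\wt\fq_k$ acting through $\tau_k$. A vector of weight $\mu$ and $z$-degree $l$ is given the $z$-degree $l-\mu(\omega_k)$ in $M^{\tau_k}$. For $M\in\cD^+$ put $M_R=M\otimes R$ and
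\[\cF_kM=\Ind(M^{\tau_k}),\qquad\FF_kM=\Ind(M_R^{\tau_k}),\]
where in the first formula $c$ acts on $M$ by zero. Both complexes lie in $\cD^+$, and by (I2) there is an exact triangle
\begin{equation}\label{eq:triangle}
\FF_kM\sh1\xrightarrow{\ c\ }\FF_kM\longrightarrow\cF_kM\xrightarrow{+1}.
\end{equation}

On $\cD$ these $\cF_k$ are the functors of~\cite{AMS}. Indeed, conjugating $\omega_k$ by the Weyl group does not change $\cF_k$, so we may take $\omega_k=\frac12(h_i+h_j)$. Then at $c=0$ the algebra $\wt\fq_k$ is their parabolic subalgebra $\fp_{ij}$. Their automorphism $\pi_{(i,j)(k,0)}$ is $\tau_k$ followed by conjugation by a representative of $s_is_j$ in $G$, so the two twists of a $\fp$-module are isomorphic. Finally, the two inductions agree by uniqueness of adjoints.

The right adjoint of restriction is the derived Zuckerman coinduction. By~\cite[Theorem~A]{AMS}, on finite-dimensional complexes of $\fp_{ij}$-modules it is isomorphic to $\Ind\sh{0,-2}[-2]$. Since $\pi_{(i,j)(k,0)}$ is an involution, it follows that
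\begin{equation}\label{eq:adj}
\Hom(\cF_kM,N^\sharp)\simeq\Hom(M,\cF_kN),\qquad M\in\cD^+,\ N\in\cD.
\end{equation}

\begin{lemma}\label{lem:triangular}
Let $n=j_k(\lambda)$. All types $\mu$ of $\cF_kV_\lambda$ and of $\FF_kV_\lambda$ satisfy $\mu\leq\lambda$, and $j_k(\mu)<n$ unless $\mu=\lambda$. The multiplicity space of $V_\lambda$ in $H^\bullet(\cF_kV_\lambda)$ is $\Bbbk\sh{-n/2}\oplus\Bbbk^\sharp\sh{n/2}$, and in $H^\bullet(\FF_kV_\lambda)$ it is the free $R$-module on this space. The $R$-module $H^\bullet(\FF_kV_\lambda)$ is finitely generated.
\end{lemma}
\begin{proof}
By symmetry let $k=3$. The $\fq_3$-module $V_\lambda^{\tau_3}$ has one composition factor for each weight $(a,b)$ of $V_{(\lambda_1,\lambda_2)}$. This factor lies in $z$-degree $-(a+b)/2$ and has highest weight $\lambda_3$ for the third $\fsl_2$. The module $(V_\lambda)_R^{\tau_3}$ is filtered by the same factors tensored with $R$. The space $\fg_{\overline1}/(\fq_3)_{\overline1}$ has the weights $(-1,-1,\pm1)$. By (I3), its exterior powers $r=0,1,2$ give the following highest weights, where terms with an entry $-1$ are omitted:
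\[(|a+1|-1,\ |b+1|-1,\ \lambda_3),\qquad(|a|-1,\ |b|-1,\ \lambda_3\pm1),\qquad(|a-1|-1,\ |b-1|-1,\ \lambda_3).\]
All of them are $\leq\lambda$. The equality $j_3=n$ holds in exactly two cases. The first is $r=0$, $(a,b)=(\lambda_1,\lambda_2)$, which gives $V_\lambda\sh{-n/2}$. The second is $r=2$, $(a,b)=(-\lambda_1,-\lambda_2)$, which gives $V_\lambda\sh{n/2,2}[2]$. These two terms have different odd degrees, so they cannot cancel.
\end{proof}

\section{Functors attached to the eigenvalues}\label{sec:theta}

\subsection{The generic fibre of \texorpdfstring{$\FF_k$}{F}}
Consider the quadratic forms
\begin{equation}\label{eq:x}
x_1=\nu_{+-+}\nu_{-+-}-\nu_{++-}\nu_{--+},\quad
x_2=\nu_{+-+}\nu_{-+-}-\nu_{+++}\nu_{---},\quad
x_3=\nu_{+-+}\nu_{-+-}-\nu_{+--}\nu_{-++}.
\end{equation}
Each $x_k$ is a $\fq_k^\red$-invariant form on the odd part of $\fg_k^0$. The relative cohomology of $\fg^0_k$ is the algebra of all invariant polynomials on this odd part, and $\fg_k^0$ is a retract of $\fq_k$. Hence $x_k$ is a non-zero morphism $\Bbbk\to\Bbbk^\sharp$ in the derived category of $\fq_k$-modules. Pulling back along evaluation at $z=-c$, we get a morphism $x_k\colon R\to R^\sharp$ over $\wt\fq_k$. By cup product it acts naturally on every complex of $\wt\fq_k$-modules.

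\begin{lemma}\label{lem:x}
The morphism $\Ind R\to R\oplus R^\sharp$ adjoint to $(1,x_k)$ is an isomorphism. Moreover, $x_3^2$ is the restriction of a morphism $\delta\colon R\to R^{\sharp\sharp}$ over $\wt\fg$.
\end{lemma}
\begin{proof}
By (I3) it suffices to treat the constant pair $\fq_k\subset\fg$. The proof of Lemma~\ref{lem:triangular} for $\lambda=0$ gives a triangle $\Bbbk^\sharp\to\Ind\Bbbk\to\Bbbk$. The invariant bilinear form on $\fg_{\overline1}$ is skew-symmetric, so $\Hom_\fg(\Bbbk,\Bbbk^\sharp)=(S^2\fg_{\overline1}^*)^G=0$. Hence the non-zero morphism $\Ind\Bbbk\to\Bbbk^\sharp$ adjoint to $x_k$ does not factor through $\Bbbk$, and it is invertible on $\Bbbk^\sharp$. This proves the first claim. It follows that
\[\Hom_{\fq_3}(\Bbbk,\Bbbk^{\sharp\sharp})=\Hom_\fg(\Bbbk,\Bbbk^{\sharp\sharp})\oplus\Hom_\fg(\Bbbk,\Bbbk^\sharp)\,x_3.\]
The second summand is zero, which proves the second claim.
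\end{proof}

For $M\in\cD^+$ form the graded product
\[\wh M=\prod_{a\in\frac12\ZZ}Mc^a,\]
and let $\iota\colon M_R\to\wh M$ be the inclusion. Since $M$ is bounded below in the $z$-degree, the homogeneous elements of $\wh M$ are Laurent series in $c^{-1/2}$, and $M_R=\prod_{a\in\ZZ_{\geq0}}Mc^a$. Up to natural quasi-isomorphism it does not matter whether the product is formed in modules over $\fh$, over $\fq_k^\red$ or over $G$. The reason is that, as a complex of $G$-modules, $M$ is the sum of a contractible complex and a complex with finitely many isotypic components.

The operator
\[\gamma_k=\text{``}(z+c)^{-\omega_k}\text{''}=c^{-\omega_k}\exp\Bigl(\sum_{m\geq1}\frac{(-1)^m}{m\,c^m}\,\omega_k\otimes z^m\Bigr)\]
acts on $\wh M$ and commutes with $\fq_k^\red$. Conjugation by it multiplies $\fg_k^m\otimes R[z]$ by $(z+c)^{-m}$. So it is an isomorphism of complexes of $\wt\fq_k$-modules
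\[\gamma_k\colon\wh M^{\tau_k}\longrightarrow\wh M,\]
natural in $M$, and $\gamma_1\gamma_2=\gamma_3$. Let
\[\theta_k\colon\FF_kM\longrightarrow\wh M\oplus\wh M^\sharp\]
be the natural morphism over $\wt\fg$ which is adjoint to $(\gamma_k\iota,\ x_k\gamma_k\iota)$.

Every $\fp$-module is the direct sum of its parts with weights in the different classes modulo the root lattice, and all our functors respect this decomposition. The class of a dominant weight $\mu$ is determined by the parities of the $j_k(\mu)$. In the rest of this section $n\geq0$ is an integer, and we only consider complexes whose types satisfy $j_k(\mu)\equiv n\pmod2$. For them $\theta_k$ involves only exponents of $c$ in $\frac n2+\ZZ$.

\begin{lemma}\label{lem:generic}
For $M\in\cD$ the morphism $\theta_k$ induces an isomorphism $(\FF_kM)[c^{-1}]\simeq c^{n/2}(M\oplus M^\sharp)\otimes\Bbbk[c^{\pm1}]$.
\end{lemma}
\begin{proof}
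On a finite-dimensional module the exponential in $\gamma_k$ is a finite sum. So $\gamma_k$ identifies $M_R[c^{-1}]^{\tau_k}$ with $c^{n/2}M\otimes\Bbbk[c^{\pm1}]$. By (I2), after this identification $\theta_k$ is the tensor product of $M$ with the localization of the isomorphism of Lemma~\ref{lem:x}.
\end{proof}

\subsection{The functors \texorpdfstring{$\Theta_{k,n}$}{Theta}}
With $a,b$ running through $\frac n2+\ZZ$, put
\[\Lambda_nM=\bigoplus_{a\geq-n/2}Mc^a\ \oplus\ \bigoplus_{b\geq n/2}M^\sharp c^b.\]
As a complex of $\fp$-modules it is a direct factor of $\wh M\oplus\wh M^\sharp$. Let $p_{k,n}\colon\FF_kM\to\Lambda_nM$ be $\theta_k$ followed by the projection. This morphism is $\fp$-linear, but in general it does not commute with $c$.

\begin{definition}
$\Theta_{k,n}M:=\Cone(p_{k,n})\in\cD^+$.
\end{definition}

\begin{lemma}\label{lem:simple}
The complex $\Theta_{k,n}V_\mu$ lies in $\cD$, so $\Theta_{k,n}$ preserves $\cD$. All types of $\Theta_{k,n}V_\mu$ are $\leq\mu$. If $j_k(\mu)=n$, then they all satisfy $j_k<n$.
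\end{lemma}
\begin{proof}
The $R$-module $H^\bullet(\FF_kV_\mu)$ is finitely generated, so Lemma~\ref{lem:generic} shows that $p_{k,n}$ is a quasi-isomorphism in all large $z$-degrees. The cohomology of its source and of its target is finite-dimensional in each $z$-degree and vanishes in low $z$-degrees. This gives the first claim. The second one follows from Lemma~\ref{lem:triangular}.

Let $j_k(\mu)=n$. By the same lemma it remains to show that $p_{k,n}$ is bijective on the multiplicity spaces of $V_\mu$. On them $\theta_k$ consists of two graded $R$-linear maps
\[R\sh{-n/2}\to c^{n/2}\Bbbk[c^{\pm1}],\qquad R^\sharp\sh{n/2}\to c^{n/2}\Bbbk[c^{\pm1}]^\sharp.\]
They are non-zero by Lemma~\ref{lem:generic}. For degree reasons they are then isomorphisms onto $c^{-n/2}R$ and $c^{n/2}R^\sharp$.
\end{proof}

\begin{lemma}\label{lem:devissage}
Let $\Phi$ be a composition of functors $\Theta_{k,n}$, and let $M\in\cD^+$. Every type of $\Phi M$ is a type of $\Phi V_\mu$ for some type $\mu$ of $M$.
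\end{lemma}
\begin{proof}
The functor $\Phi$ commutes with direct sums in $\cD^+$. So the claim holds for each $M_d$, and hence for each $M/M_{>d}$. The twist by $\tau_k$ lowers degrees by an amount bounded in terms of the weights. By (I2) and (I3) there is therefore a constant $C$, independent of $d$, such that $H^\bullet(\Phi M_{>d})$ lies in total degrees $>d-C$. Thus $\Phi M$ and $\Phi(M/M_{>d})$ have the same cohomology in total degrees $\leq d-C$. Let $d\to\infty$.
\end{proof}

\section{Eigenobjects and orthogonality}\label{sec:eigen}

Let $\cT_\lambda\subset\cD^+$ be the full subcategory of complexes $M$ such that all types of $M$ are $\leq\lambda$ and $\Hom^\bullet(M,V_\mu)=0$ for all $\mu<\lambda$. It is thick and stable under the shifts.

\subsection{Splitting of the functors}

\begin{proposition}\label{prop:split}
Let $n=j_k(\lambda)$. For $M\in\cT_\lambda$ the morphism $p_{k,n}\colon\FF_kM\to\Lambda_nM$ is an isomorphism, and there is an isomorphism $\cF_kM\simeq M\sh{-n/2}\oplus M^\sharp\sh{n/2}$, natural in $M$.
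\end{proposition}
\begin{proof}
Let $\mu<\lambda$. By Lemma~\ref{lem:triangular} all types of $\cF_kV_\mu$ are $<\lambda$, so \eqref{eq:adj} gives $\Hom^\bullet(\cF_kM,V_\mu)=0$. By \eqref{eq:triangle} we get $\ell(\FF_kM,V_\mu)=\ell(\FF_kM,V_\mu)+1$, that is, $\Hom^\bullet(\FF_kM,V_\mu)=0$. The same vanishing holds for $\Lambda_nM$, which is a sum of shifts of $M$. Hence it holds for $\Theta_{k,n}M$. On the other hand, all types of $\Theta_{k,n}M$ are $<\lambda$ by Lemmas~\ref{lem:simple} and~\ref{lem:devissage}. So $\Theta_{k,n}M=0$ by Lemma~\ref{lem:Nakayama}.

Write $\Lambda_nM=K\oplus(\Lambda_nM)\sh1$, where $K=Mc^{-n/2}\oplus M^\sharp c^{n/2}$, and let $\sigma$ be the projection to the second summand. Since $\theta_k$ is $R$-linear, $\sigma\circ p_{k,n}\circ c=p_{k,n}\sh1$. Therefore
\[(p_{k,n}^{-1}|_K,\ c)\colon K\oplus\FF_kM\sh1\longrightarrow\FF_kM\]
is an isomorphism. By \eqref{eq:triangle} the composition $K\to\FF_kM\to\cF_kM$ is an isomorphism.
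\end{proof}

\subsection{The complexes \texorpdfstring{$\PP_\lambda$}{P}}

\begin{lemma}\label{lem:P}
There are an object $\PP_\lambda\in\cT_\lambda$ and a morphism $\PP_\lambda\to V_\lambda$ whose cone has only types $<\lambda$. The group $\Hom(\PP_\lambda,\PP_\lambda\sh{l,r}[i])$ vanishes if $l<0$, if $i<0$, and if $i=0$ and $(l,r)\neq(0,0)$.
\end{lemma}
\begin{proof}
The modules $Q_\mu=\U(\fp)\otimes_{\U(\fg_{\overline0})}V_\mu$ are projective. Start with $Q_\lambda\to V_\lambda$ in degree $0$. At each further step, take the sum of the isotypic components of the kernel of types $\mu\not<\lambda$, and cover it by a sum of modules $Q_\mu\sh{l,r}$ with $\mu\not<\lambda$ and $l,r\geq0$. We obtain a complex of projectives $\PP_\lambda$ in non-positive degrees, and the cone of $\PP_\lambda\to V_\lambda$ has only types $<\lambda$.

If $N$ has only types $<\lambda$, then $\Hom^\bullet(Q_\mu,N)=0$ for all $\mu\not<\lambda$, and so $\Hom^\bullet(\PP_\lambda,N)=0$. Hence $\PP_\lambda\in\cT_\lambda$ and $\Hom^\bullet(\PP_\lambda,\PP_\lambda)=\Hom^\bullet(\PP_\lambda,V_\lambda)$. The vanishing statements can now be read off from the terms of $\PP_\lambda$.
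\end{proof}

\subsection{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}

\begin{lemma}\label{lem:degree}
Let $M\in\cD^+$ satisfy $\cF_kM\simeq M\sh{-n/2}\oplus M^\sharp\sh{n/2}$, where $n\geq0$.
\begin{enumerate}
\item If $N\in\cD$ satisfies the same condition for an integer $n'\geq0$ different from $n$, then $\Hom^\bullet(M,N)=0$.
\item If $j_k(\mu)<n$, then $\Hom^\bullet(M,V_\mu)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:adj}, for every $N\in\cD$ we have
\[\ell(M,\cF_kN)=\ell(\cF_kM,N)=\ell(M,N)-n/2.\]
In case (1) the left-hand side also equals $\ell(M,N)-n'/2$, so $\ell(M,N)=+\infty$. For (2), take a counterexample with the least $m=j_k(\mu)$. By Lemma~\ref{lem:triangular} and the minimality of $m$, the only composition factors of $H^\bullet(\cF_kV_\mu)$ that contribute to $\Hom^\bullet(M,\cF_kV_\mu)$ are two copies of $V_\mu$, in $z$-degrees $\pm m/2$. Hence $\ell(M,\cF_kV_\mu)\geq\ell(M,V_\mu)-m/2$, which contradicts $m<n$.
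\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have $j_k(\lambda)\neq j_k(\mu)$ for some $k$. Apply Lemma~\ref{lem:degree}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In view of Proposition~\ref{prop:split}, it remains to show that $\cD_\lambda\subset\cT_\lambda$. Let $M\in\cD_\lambda$ be non-zero. Lemma~\ref{lem:degree}(2) gives $\Hom^\bullet(M,V_\mu)=0$ for $\mu<\lambda$.

Now let $\mu$ be a maximal type of $M$, and let $d$ be the largest total degree in which $V_\mu$ occurs in $H^\bullet(M)$. By Proposition~\ref{prop:split}, Lemma~\ref{lem:degree} applies to $\PP_\mu$. Together with the decomposition by classes of weights, it shows that $\Hom^\bullet(\PP_\mu,V_\kappa)=0$ unless $\kappa\geq\mu$. Hence $\Hom^\bullet(\PP_\mu,M_{>d})=0$. The subcomplex $M_d\subset M/M_{>d}$ contains a shift of $V_\mu$ as a summand. This gives a morphism from a shift of $\PP_\mu$ to $M/M_{>d}$ which is non-zero on cohomology. So $\Hom^\bullet(\PP_\mu,M)\neq0$, and $\mu=\lambda$ by Lemma~\ref{lem:degree}(1). Thus all types of $M$ are $\leq\lambda$.
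\end{proof}

\section{Endomorphisms of \texorpdfstring{$\PP_\lambda$}{P}}\label{sec:endo}

From now on $\lambda$ is fixed, and we write $\PP=\PP_\lambda$ and $j_k=j_k(\lambda)$.

\subsection{The natural transformations \texorpdfstring{$T^k_{ba}$}{T}}
Let $n=j_k$. By Proposition~\ref{prop:split}, for $M\in\cT_\lambda$ we have a natural morphism $\theta_kp_{k,n}^{-1}\colon\Lambda_nM\to\wh M\oplus\wh M^\sharp$. For $a,b\in\frac n2+\ZZ$ with $-\frac n2\leq a,b<\frac n2$, let
\[T^k_{ba}\colon M\sh a\longrightarrow M^\sharp\sh b\]
be its component from $Mc^a$ to $M^\sharp c^b$. These are natural transformations on $\cT_\lambda$ of even degree, so they commute with one another, also for different $k$.

\begin{lemma}\label{lem:cone}
Let $0\leq m<n$ and $m\equiv n\pmod 2$. For $M\in\cT_\lambda$ the complex $\Theta_{k,m}M$ is isomorphic to the cone of
\[(T^k_{ba})\colon\bigoplus_{-n/2\leq a<-m/2}M\sh a\longrightarrow\bigoplus_{m/2\leq b<n/2}M^\sharp\sh b.\]
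In particular, it lies in $\cT_\lambda$.
\end{lemma}
\begin{proof}
The complex $\Theta_{k,m}M$ is the cone of $p_{k,m}p_{k,n}^{-1}\colon\Lambda_nM\to\Lambda_mM$. Composed with the projection to the summands common to $\Lambda_nM$ and $\Lambda_mM$, this morphism is the obvious projection. Cancelling the common summands leaves the stated matrix.
\end{proof}

For $0\leq m<n$ put $v^k_m=T^k_{m-n/2,\,-n/2}$, a natural transformation $M\to M^\sharp\sh m$. For all other $m$ put $v^k_m=0$, and let $v^k=\sum_mv^k_mc^m$.

\begin{lemma}\label{lem:lattice}
There is an isomorphism $E_k\colon\PP_R\sh{-n/2}\oplus\PP_R^\sharp\sh{n/2}\to\FF_k\PP$ over $\wt\fg$ such that
\[\theta_kE_k=\begin{pmatrix}c^{-n/2}&0\\c^{-n/2}v^k&c^{n/2}\end{pmatrix}.\]
Moreover, $T^k_{ba}=v^k_{b-a}$ on $\PP$.
\end{lemma}
\begin{proof}
Let $E_k$ be the $R$-linear extension of the restriction of $p_{k,n}^{-1}$ to $\PP c^{-n/2}\oplus\PP^\sharp c^{n/2}$. It suffices to compute the components of $\theta_kE_k$ on these two summands. The components landing in $\Lambda_n\PP$ are given by the inclusion. By the vanishing in Lemma~\ref{lem:P}, the only other components that can be non-zero go from $\PP c^{-n/2}$ to $\PP^\sharp c^b$ with $-\frac n2\leq b<\frac n2$. They are the $v^k_m$. This gives the matrix.

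It follows that $p_{k,n}E_k$ is block unitriangular, so $E_k$ is an isomorphism. Inverting $p_{k,n}E_k$, we find that $\theta_kp_{k,n}^{-1}$ restricted to $\PP c^a$ is $(c^a,\ \sum_{b<n/2}v^k_{b-a}c^b)$.
\end{proof}

\subsection{Relations}
The class $\delta$ of Lemma~\ref{lem:x} acts on $\PP_R$ by a power series $\sum_{m\geq0}\delta_mc^m$. Here $\delta_m$ is the cup product with a class in $\Ext^4_\fp(\Bbbk,\Bbbk\sh{m,4})$. Such a class is zero in the derived category of vector spaces, so
\begin{equation}\label{eq:delta}
\delta_m\text{ acts by zero on }H^\bullet(\PP).
\end{equation}

\begin{proposition}\label{prop:relations}
In $\Hom^\bullet(\PP,\PP)[[c]]$ one has
\begin{gather*}
v^1+v^2\equiv0\pmod{c^{\lambda_3}},\qquad v^2-v^3\equiv0\pmod{c^{\lambda_1}},\qquad v^1-v^3\equiv0\pmod{c^{\lambda_2}},\\
\delta+v^1v^2-(v^1+v^2)v^3\equiv0\pmod{c^{|\lambda|}}.
\end{gather*}
\end{proposition}

The proof uses the identity $\tau_1\tau_2=\tau_3$ and the following properties of the algebra $\fj$.

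\begin{lemma}\label{lem:pants}
\begin{enumerate}
\item Restriction from $\wt\fq_3$ to $\wt\fj$ is fully faithful on tame complexes.
\item The restrictions of $x_1$ and $x_3$ to $\wt\fj$ and the pull-back of $x_2$ along $\tau_1\colon\wt\fj\to\wt\fq_2$ are the same class $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We must show that the counit $\Ind A\to A$ is an isomorphism for every tame complex $A$ over $\wt\fq_3$. By (I2) and (I3) we may restrict to the constants, then take $A$ simple, and finally take $A=\Bbbk$. The space $\fq_3/\fj$ is spanned by $f_3$ and an odd vector of weight $(1,-1,-1)$. So (I3) is applied to the weights $0$ and $-1$ of the third $\fsl_2$, and it gives $\Ind\Bbbk=\Bbbk$.

(2) The coordinates $\nu_{--+}$ and $\nu_{+--}$ vanish on $\fj$. The automorphism $\tau_1$ does not change $\nu_{+-+}$ and $\nu_{-+-}$, and it multiplies $\nu_{+++}$ by $z+c$, which vanishes at $z=-c$. By \eqref{eq:x} all three cocycles become $\nu_{+-+}\nu_{-+-}$ evaluated at $z=-c$.
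\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relations}]
In this proof morphisms are allowed to shift the gradings. Let $f,g$ be polynomials in $c^{\pm1/2}$, $\delta$ and the $v^i_m$. They act on $\wh\PP$ over $\wt\fg$, and they have expansions as Laurent series in $c^{1/2}$ with coefficients in $\Hom^\bullet(\PP,\PP)$. Call a homogeneous element $u=f+gx_k$ \emph{$k$-regular} if there is a morphism over $\wt\fq_k$
\[\varphi\colon\PP_R^{\tau_k}\to\PP_R\qquad\text{with}\qquad\iota\varphi=u\gamma_k\iota.\]
By adjunction, this means that $(f,g)\circ\theta_k$ factors through $\iota$. Since $\PP_R$ is the part of the product $\wh\PP$ with exponents in $\ZZ_{\geq0}$, Lemma~\ref{lem:lattice} gives the criterion
\begin{equation}\label{eq:regular}
u\text{ is $k$-regular}\iff c^{-j_k/2}(f+gv^k)\text{ and }c^{j_k/2}g\text{ are power series in }c.
\end{equation}
In particular, $c^{j_k/2}$ and $c^{-j_k/2}(x_k-v^k)$ are $k$-regular.

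For $k=1,2$ let $u_k$ be one of these two elements, and let $\varphi_k$ be the corresponding morphism. By \eqref{eq:tau} we can pull $\varphi_2$ back along $\tau_1$ and form $\varphi_1\varphi_2^{\tau_1}\colon\PP_R^{\tau_3}\to\PP_R$ over $\wt\fj$. The isomorphism $\gamma_1$ is natural in $\PP$ and commutes with $c^{\pm1/2}$ and with cup products. So Lemma~\ref{lem:pants}(2) gives $\gamma_1u_2^{\tau_1}=u_2\gamma_1$, where on the right $x_2$ is replaced by $x$. Hence
\[\iota\varphi_1\varphi_2^{\tau_1}=u_1\gamma_1(\iota\varphi_2)^{\tau_1}=u_1\gamma_1u_2^{\tau_1}\gamma_2\iota=u_1u_2\gamma_3\iota.\]
By Lemma~\ref{lem:pants}(1), the morphism $\varphi_1\varphi_2^{\tau_1}$ and this identity lift to $\wt\fq_3$. Thus $u_1u_2$, computed with $x=x_3$ and $x^2=\delta$, is $3$-regular. This applies to the three products
\[c^{-(j_1+j_2)/2}\bigl(\delta+v^1v^2-(v^1+v^2)x\bigr),\qquad c^{(j_1-j_2)/2}(x-v^2),\qquad c^{(j_2-j_1)/2}(x-v^1).\]
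Now use \eqref{eq:regular} for $k=3$, together with $j_1+j_2+j_3=2|\lambda|$ and $j_1+j_2+j_3-2j_k=2\lambda_k$. The first product gives the first and the last relation. The other two products give the remaining relations.
\end{proof}

\begin{remark}
The proof shows that the three ideals $(c^{j_k},x-v^k)$ of the quadratic ring $x^2=\delta$ satisfy a composition law. This is parallel to Bhargava's description of $2\times2\times2$ tensors by triples of ideals~\cite{Bh}.
\end{remark}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

\subsection{Finite generation}
Let $S$ be the polynomial ring on the finitely many symbols $T^k_{ba}$, and let $S_+$ be the ideal they generate. For $M\in\cT_\lambda$ let $H(M)^\vee$ be the graded dual of $H^\bullet(M)$. It is an $S$-module, naturally in $M$. We grade it by the odd degree of $H^\bullet(M)$. This grading is bounded below, and each generator of $S$ raises it by $2$.

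\begin{proposition}\label{prop:fg}
The $S$-module $H(\PP)^\vee$ is finitely generated.
\end{proposition}
\begin{proof}
Let $\Pi_k$ be the functor that applies $\Theta_{k,m}$ successively for $m=j_k-2,\,j_k-4,\dots$, as long as $m\geq0$. Put $\Pi=\Pi_3\Pi_2\Pi_1$. By Lemmas~\ref{lem:simple} and~\ref{lem:devissage}, each $\Pi_k$ preserves the property of having only types $\leq\mu$, for any $\mu\leq\lambda$, and it annihilates the complexes with this property if $j_k(\mu)<j_k$. Hence $\Pi V_\mu=0$ for all $\mu<\lambda$. By Lemma~\ref{lem:devissage} the functor $\Pi$ annihilates the cone of $\PP\to V_\lambda$. Therefore $\Pi\PP\simeq\Pi V_\lambda$, and this complex has finite-dimensional cohomology by Lemma~\ref{lem:simple}.

It remains to prove the following for $M\in\cT_\lambda$ and $m<j_k$: if $H(\Theta_{k,m}M)^\vee$ is finitely generated, then so is $H(M)^\vee$. By Lemma~\ref{lem:cone}, the module $H(\Theta_{k,m}M)^\vee$ contains the cokernel of a square matrix with entries in $S_+$ acting on a non-empty sum of copies of $H(M)^\vee$. This cokernel is finitely generated because $S$ is noetherian, and it surjects onto $H(M)^\vee/S_+H(M)^\vee$. So the latter space is finite-dimensional. The graded Nakayama lemma finishes the proof.
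\end{proof}

\subsection{The complex \texorpdfstring{$\JJ_\lambda$}{J}}

\begin{lemma}\label{lem:sop}
For each $m\geq0$ there are $d_m$ linear combinations of $v^1_m,v^2_m,v^3_m$ such that the common zero set of all these elements meets the support of $H(\PP)^\vee$ only at the origin of $\operatorname{Spec}S$.
\end{lemma}
\begin{proof}
Put $w_m=(v^1_m,v^2_m,-v^3_m)$, and let $e_2(w)=w^1w^2+w^1w^3+w^2w^3$. By Proposition~\ref{prop:relations} and \eqref{eq:delta}, at every point of the support we have
\begin{equation}\label{eq:support}
w_m\in W_m\quad\text{for all }m,\qquad e_2\Bigl(\sum_mw_mc^m\Bigr)\equiv0\pmod{c^{|\lambda|}}.
\end{equation}
Here $W_m\subset\Bbbk^3$ is defined by the equations $w^k=0$ for each $k$ with $j_k\leq m$, and $w^i+w^j=0$ for each $k$ with $\lambda_k>m$, where $\{i,j,k\}=\{1,2,3\}$. If $\lambda_k>m$, then $j_i,j_j>m$. Hence these equations are independent, and
\[\dim W_m=\#\{k\mid j_k>m\}-\#\{k\mid\lambda_k>m\}.\]

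We claim that $e_2$ is not identically zero on $W_m$ if $2m<|\lambda|$ and $W_m\neq0$. Assume that $\lambda_1\geq\lambda_2\geq\lambda_3$. Then $\lambda_3\leq m$, since $W_m\neq0$. There are three cases.
\begin{itemize}
\item If $\lambda_2>m$, then $(1,1,-1)\in W_m$.
\item If $\lambda_1>m\geq\lambda_2$, then $(0,1,-1)\in W_m$.
\item If $\lambda_1\leq m$, then $j_3\geq j_2=|\lambda|-\lambda_2>m$, and again $(0,1,-1)\in W_m$.
\end{itemize}
On both vectors $e_2=-1$, which proves the claim.

In the situation of the claim, choose $\dim W_m-1$ linear forms that cut out a line in $W_m$ on which $e_2\neq0$. For the other $m$ choose $\dim W_m$ linear forms that cut out zero. In both cases the number of forms is $d_m$, by \eqref{eq:D}.

Consider a point of the support at which all the chosen forms vanish. We show by induction that $w_m=0$ there. This is clear unless we are in the situation of the claim. In that situation, the coefficient of $c^{2m}$ in \eqref{eq:support} is $e_2(w_m)$ by the induction hypothesis. So $e_2(w_m)=0$, and therefore $w_m=0$. Finally, $T^k_{ba}=v^k_{b-a}$ on the support by Lemma~\ref{lem:lattice}, so the point is the origin.
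\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let $y_1,\dots,y_s$ be the elements of Lemma~\ref{lem:sop}. Each $y_i$ is a natural transformation $M\to M^\sharp\sh{m_i}$ on $\cT_\lambda$, and each $m$ occurs $d_m$ times among the $m_i$. Define objects of $\cT_\lambda$ by
\[M_0=\PP,\qquad M_i=\Cone\bigl(y_i\colon M_{i-1}\to M_{i-1}^\sharp\sh{m_i}\bigr)[-1],\qquad\JJ_\lambda=M_s.\]
The $S$-module $H(M_i)^\vee$ is an extension of the kernel and the cokernel of $y_i$ on $H(M_{i-1})^\vee$. By Proposition~\ref{prop:fg} and induction, it is finitely generated, and its support lies in the intersection of the support of $H(\PP)^\vee$ with the zero set of $y_1,\dots,y_i$. By Lemma~\ref{lem:sop} the module $H(\JJ_\lambda)^\vee$ is supported at the origin, hence finite-dimensional. Thus $\JJ_\lambda\in\cD\cap\cT_\lambda=\cD_\lambda$.

Since $[\cF_k]=tO_k$, the character of $\JJ_\lambda$ solves \eqref{eq:eigen}, so it is a multiple of $P_\lambda$. The coefficient of $\chi_\lambda$ is $1$ for $\PP$, and the $i$-th step multiplies it by $1-t^2q^{m_i}$. Therefore $\ch\JJ_\lambda=D_\lambda P_\lambda$.
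\end{proof}

\begin{remark}
By Proposition~\ref{prop:fg}, the cohomology of $\PP_\lambda$ is finite-dimensional in each odd degree, so $\ch\PP_\lambda$ is a power series in $t$. The construction gives $\ch\JJ_\lambda=D_\lambda\ch\PP_\lambda$. Hence the monic polynomial $P_\lambda$ is the character of the right-bounded eigenobject $\PP_\lambda$.
\end{remark}

\subsection{The denominator}
Part (2) of the theorem follows from an evaluation formula. This formula was announced, without proof, by Di Francesco and Kedem~\cite[Theorem~4]{DFK}. We prove it by the duality argument of Koornwinder, see~\cite[Chapter VI, \S6]{Mac}. We write $(a;q)_n=\prod_{m=0}^{n-1}(1-aq^m)$.

\begin{lemma}\label{lem:evaluation}
\[P_\lambda(t,t,t)=t^{-|\lambda|}\,(t^4;q)_{|\lambda|}\prod_{k=1}^3\frac{(t^2;q)_{\lambda_k}}{(t^2;q)_{j_k(\lambda)}}.\]
\end{lemma}
\begin{proof}
In this proof $\lambda$ varies. Let $\varepsilon_k$ be the standard basis of $\ZZ^3$, let $B_k=X_k+X_k^{-1}$, and let $\eta(\lambda)$ be the point with coordinates $tq^{j_k(\lambda)/2}$. For $a,b=\pm1$ let $\lambda^{ab}$ be the weight obtained from $\lambda$ by adding $(a,b,0)$ to $(j_1,j_2,j_3)$, so that $\lambda^{1,1}=\lambda+\varepsilon_3$. Evaluating the third equation \eqref{eq:eigen} for $P_\mu$ at $\eta(\lambda)$ gives
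\begin{equation}\label{eq:atpoints}
B_3(\eta(\mu))\,P_\mu(\eta(\lambda))=\sum_{a,b}C^{a,b}(\eta(\lambda))\,P_\mu(\eta(\lambda^{ab})).
\end{equation}
By \eqref{eq:O}, the coefficient $C^{a,b}(\eta(\lambda))$ vanishes when $\lambda^{ab}$ is not dominant, and
\begin{equation}\label{eq:Cplus}
C^{1,1}(\eta(\lambda))=\frac{(1-t^4q^{|\lambda|})(1-t^2q^{\lambda_3})}{t\,(1-t^2q^{j_1(\lambda)})(1-t^2q^{j_2(\lambda)})}\neq0.
\end{equation}
Use \eqref{eq:atpoints} and its permutations as recursions in $|\lambda|$. We obtain polynomials $Z_\lambda$ in the span of the $\chi_\kappa$ with $\kappa\leq\lambda$, such that
\[P_\mu(\eta(\lambda))=Z_\lambda(\eta(\mu))\,P_\mu(\eta(0))\qquad\text{for all }\mu.\]
The points $\eta(\lambda)$ are Zariski dense, so $P_\mu(\eta(0))\neq0$. Put $\overline P_\mu=P_\mu/P_\mu(\eta(0))$. Then $Z_\lambda(\eta(\mu))=\overline P_\mu(\eta(\lambda))$, and in particular $Z_\lambda(\eta(0))=1$.

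It follows that $Z_\lambda=\overline P_\lambda$ for $\lambda=0$ and $\lambda=\varepsilon_k$, because these weights are minimal. The same holds for $\lambda=\varepsilon_1+\varepsilon_2$. Indeed, both polynomials lie in the span of $B_1B_2$ and $B_3$, and an element of this span is determined by its values at $\eta(0)$ and $\eta(\varepsilon_3)$. At $\eta(0)$ both values are $1$, and
\[Z_\lambda(\eta(\varepsilon_3))=\overline P_{\varepsilon_3}(\eta(\lambda))=Z_{\varepsilon_3}(\eta(\lambda))=\overline P_\lambda(\eta(\varepsilon_3)).\]
So $\overline P_\lambda(\eta(\mu))=\overline P_\mu(\eta(\lambda))$ for all $\mu$ and for the four weights $\lambda\in\{0,\varepsilon_1,\varepsilon_2,\varepsilon_1+\varepsilon_2\}$.

By the Pieri rule~\cite[Definition~2]{AS}, there are scalars $\beta_{ab}$, equal to zero when $\mu^{ab}$ is not dominant, such that $B_3\overline P_\mu=\sum_{a,b}\beta_{ab}\overline P_{\mu^{ab}}$. Comparison of the leading terms gives $\beta_{1,1}=P_{\mu+\varepsilon_3}(\eta(0))/P_\mu(\eta(0))$. Evaluate the Pieri rule at $\eta(\lambda)$ and compare it with \eqref{eq:atpoints} with $\lambda$ and $\mu$ interchanged. For the four weights $\lambda$ above we get
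\[\sum_{a,b}\bigl(\beta_{ab}-C^{a,b}(\eta(\mu))\bigr)\,\overline P_\lambda(\eta(\mu^{ab}))=0.\]
On the four points $\eta(\mu^{ab})$ the function $B_3$ is constant and $1,B_1,B_2,B_1B_2$ are linearly independent. Hence the four polynomials $\overline P_\lambda$ are independent there, and $\beta_{1,1}=C^{1,1}(\eta(\mu))$. The lemma follows from \eqref{eq:Cplus} and its permutations by induction on $|\mu|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
A solution of \eqref{eq:eigen} in $K_0(\cD)$ has the form $\phi P_\lambda$, where $\phi\in\ZZ[q^{\pm1/2},t^{\pm1}]$ is the coefficient of $\chi_\lambda$. Its value $\phi P_\lambda(t,t,t)$ lies in the same ring. This ring is factorial, and the elements $1\pm tq^{m/2}$ are pairwise non-associate primes. By Lemma~\ref{lem:evaluation}, the order of $P_\lambda(t,t,t)$ at each of the two primes $1\pm tq^{m/2}$ is
\[\epsilon_m+\#\{k\mid\lambda_k>m\}-\#\{k\mid j_k>m\}.\]
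Hence $D_\lambda$ divides $\phi$. Conversely, by part (1) every element of $\ZZ[q^{\pm1/2},t^{\pm1}]D_\lambda P_\lambda$ is the class of a finite direct sum of shifts of $\JJ_\lambda$, and such a sum lies in $\cD_\lambda$. Since the $P_\lambda$ form a basis with distinct joint eigenvalues, this also proves the last assertion of the theorem.
\end{proof}

\begin{corollary}\label{cor:nomodule}
If $|\lambda|\geq2$, then $\cD_\lambda$ contains no non-zero module.
\end{corollary}
\begin{proof}
Summing \eqref{eq:D} over $m$ gives $\sum_md_m\geq2|\lambda|-|\lambda|-\lceil|\lambda|/2\rceil>0$. So $D_\lambda$ vanishes at $q^{1/2}=1$, $t=-1$. If $M\in\cD_\lambda$ is a module, then by Theorem~\ref{thm:A}(2) the coefficient of $\chi_\lambda$ in $\ch M$ vanishes at this point. This value is the multiplicity of $V_\lambda$ in $M$. Hence all types of $M$ are $<\lambda$, and $M=0$ by Theorem~\ref{thm:B} and Lemma~\ref{lem:Nakayama}.
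\end{proof}

\end{document}
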